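\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gw}{gw}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Optimal Dimension Reduction for Min-Sum $k$-Clustering}
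\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In min-sum $k$-clustering, $n$ points are split into $k$ clusters, and each
cluster pays for all the distances inside it. We determine how far the dimension
of a Euclidean input can be reduced while keeping the cost of every $k$-partition
within a factor $1\pm\eps$. Dallal and Krauthgamer recently showed that a
Gaussian map to $O(\eps^{-2}(\ddim\cdot\log(1/\eps)+\log k+\log\log n))$
dimensions suffices, where $\ddim$ is the doubling dimension of the input.

We first remove the factor $\log(1/\eps)$ from this bound, and show that the
result is optimal among oblivious linear maps. Our main theorem then removes the
dependence on $\ddim$ and on $n$, by letting the map be nonlinear and depend on
the input. Every Euclidean input can be mapped, in randomized polynomial time, to
\[
  O\bigl(\min\{\eps^{-2}\log k,\ \eps^{-1}\sqrt{k\log k}\}\bigr)
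\]
dimensions. We prove a matching lower bound against arbitrary maps, for all
$k\ge2$ and all $0<\eps<1/4$. In particular, for fixed $k$ the optimal dimension
is $\Theta(1/\eps)$.
\end{abstract}

\section{Introduction}

A clustering objective measures how well a partition of a dataset keeps similar
points together. The popular $k$-median and $k$-means objectives compare each
point with one center. The min-sum objective has no centers, and compares each
point with all the other members of its cluster. It can therefore detect clusters
that no Voronoi diagram separates. It is also harder to analyze, because the price
of a point depends on the size of the cluster that it joins.

Formally, the input is a multiset $X$ of $n$ points in $\R^d$ and an integer
$2\le k<n$. A \emph{$k$-partition} $\calP$ splits $X$ into at most $k$ clusters,
and its cost is
\[
  \cost(\calP)=\sum_{C\in\calP}\cost(C),
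  \qquad\text{where}\quad
  \cost(C)=\sum_{x,y\in C}\norm{x-y}
\]
is a sum over ordered pairs. The least cost of a $k$-partition is denoted $\OPT$.
Two parameters of the input will appear in some of the bounds. The \emph{doubling
dimension} $\ddim(X)$ is the least $D\ge1$ such that, for all $r$, each ball of
radius $r$ in $X$ lies in a union of $2^D$ balls of radius $r/2$. If the points are
distinct, the \emph{aspect ratio} is the largest distance between two of them
divided by the smallest.

\paragraph{Dimension reduction.}
We seek a low-dimensional image of $X$ on which any clustering algorithm can be run
in place of $X$. For a map $f:X\to\R^t$, let
$\cost(f(\calP))=\sum_{C\in\calP}\sum_{x,y\in C}\norm{f(x)-f(y)}$.

\begin{definition}[Cost-Preserving Map]
A map $f:X\to\R^t$ is \emph{$\eps$-cost-preserving} if
\[
  \forall\text{ $k$-partition $\calP$ of $X$},\qquad
  \cost(f(\calP))\in(1\pm\eps)\cost(\calP).
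\]
\end{definition}

The Johnson--Lindenstrauss (JL) Lemma~\cite{JL84} gives such a map with
$t=O(\eps^{-2}\log n)$. One can take a \emph{Gaussian JL map}, namely a $t\times d$
matrix with independent $N(0,1/t)$ entries. This map is \emph{oblivious}: it is
drawn without looking at $X$. Dallal and Krauthgamer~\cite{DK26} obtained the first
bounds that go below the JL Lemma. Their main theorem is that a Gaussian JL map is
$\eps$-cost-preserving with probability $4/5$ already for
\begin{equation}\label{eq:DK}
  t=O\bigl(\eps^{-2}(\ddim(X)\log(1/\eps)+\log k+\log\log n)\bigr).
\end{equation}
They also showed that this map needs $\Omega(\eps^{-2}\ddim(X))$ and
$\Omega(\eps^{-2}\log\log n)$ dimensions on some inputs.

Two questions remain. The first is the exact bound for the Gaussian map. The second
is whether the dependence on $\ddim(X)$ and $n$ comes from the problem or only from
the map. This matters because $\ddim(X)$ can be $\Theta(\log n)$, and then
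\eqref{eq:DK} gives nothing beyond the JL Lemma. We answer both questions.

\subsection{Our Results}

Our first result removes the factor $\log(1/\eps)$ from \eqref{eq:DK}. It also
removes the term $\log(1/\eps)$ from the second bound of~\cite{DK26}, which is
$O(\eps^{-2}(\log(1/\eps)+\log k+\log\Delta))$ for aspect ratio $\Delta$.

\begin{theorem}[Oblivious Dimension Reduction]\label{thm:gaussian}
There is a constant $c>0$ such that for all $X\subset\R^d$ and
$0<\eps,\delta<1/4$, a Gaussian JL map into $\R^t$ is $\eps$-cost-preserving with
probability at least $1-\delta$ in each of the following cases:
\begin{enumerate}
\item $t\ge c\eps^{-2}\bigl(\ddim(X)+\log(k/\delta)+\log\log n\bigr)$;
\item $t\ge c\eps^{-2}\bigl(\log(k/\delta)+\log\Delta\bigr)$, where $X$ has aspect
ratio at most $\Delta$.
\end{enumerate}
\end{theorem}

The first bound is optimal among all oblivious linear maps. For a wide range of
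parameters, it is optimal even among linear maps that depend on the input.

\begin{theorem}[Lower Bounds for Linear Maps]\label{thm:linear-lb}
There are constants $\eps_0,c_0>0$ with the following property. Let $2\le k<n$,
$2\le D\le\log n$ and $n^{-1/2}\le\eps\le\eps_0$, and set $L=D+\log k+\log\log n$.
Consider $n$-point inputs of doubling dimension at most $D$.
\begin{enumerate}
\item If a random linear map $\R^d\to\R^t$ is $\eps$-cost-preserving with
probability at least $1/2$ on each such input, then
$t=\Omega(\min\{d,\eps^{-2}L\})$.
\item If $L\ge c_0\log(1/\eps)$, there is such an input on which every
$\eps$-cost-preserving linear map has target dimension $\Omega(\eps^{-2}L)$.
\end{enumerate}
\end{theorem}

Our main result determines the optimal dimension when the map is unrestricted. It
makes no assumption on the input, and the answer depends only on $k$ and $\eps$.

\begin{theorem}[Optimal Dimension Reduction for Arbitrary Inputs]\label{thm:main}
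Let $k\ge2$ and $0<\eps<1/4$, and set
\[
  t^*(k,\eps)=\min\Bigl\{\frac{\log k}{\eps^2},\ \frac{\sqrt{k\log k}}{\eps}\Bigr\}.
\]
\begin{enumerate}
\item Every finite $X\subset\R^d$ has an $\eps$-cost-preserving map into
$O(t^*(k,\eps))$ dimensions. A randomized polynomial-time algorithm finds one with
probability at least $4/5$.
\item There is a finite Euclidean set $X$ on which every $\eps$-cost-preserving map
has target dimension $\Omega(t^*(k,\eps))$.
\end{enumerate}
\end{theorem}

Thus, of the three terms in \eqref{eq:DK}, only $\log k$ is inherent to the
problem. Even the factor $\eps^{-2}$ is needed only when $k$ is at least of order
$\eps^{-2}\log(1/\eps)$, which is where the two expressions in $t^*$ cross.

\subsection{Related Work}

For preserving all pairwise distances, the JL bound was shown to be tight for
oblivious linear maps in~\cite{JW13,KMN11}. For $\eps$ not too small, Larsen and
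Nelson showed that it is tight for all linear maps~\cite{LN16} and for arbitrary
maps~\cite{LN17}. Jain~\cite{Jai26} recently settled the remaining range of $\eps$,
with an upper bound attained by a linear map. So for distances, nonlinearity saves at
most a constant factor in the worst case. For min-sum costs,
Theorems~\ref{thm:linear-lb} and~\ref{thm:main} show that the saving is unbounded.

For $k$-means and $k$-median, a Gaussian map to $O(\eps^{-2}\log(k/\eps))$
dimensions preserves the cost of all partitions~\cite{MMR19}. For $k$-means, one can
also project on the top $O(k/\eps)$ principal components, which preserves these costs
up to a fixed additive shift~\cite{CEMMP15}. Bounds in terms of the doubling
dimension are known for nearest-neighbor search~\cite{IN07} and for clustering with
discrete centers~\cite{JKSSY25}, among other problems. For Max-Cut, the complement
of min-sum $2$-clustering, the target dimension can be independent of
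$n$~\cite{LSS09,CJK23}. The error there is proportional to $\cost(X)$, which may be
far larger than $\OPT$. For min-sum clustering itself, we know of no earlier
improvement on~\cite{DK26}.

\subsection{Technical Overview}

Our upper bounds rest on one structural lemma. It gives each point a local scale
$\rho(x)$, a variant of the density-adaptive scale that~\cite{DK26} use for coresets.
An additive error of $\eps(\rho(x)+\rho(y))$ on every pair is harmless. We add two
facts: there are $O(k)$ \emph{anchors} such that each $x$ is within $2\rho(x)$ of one
of them, and the weights $\sqrt{\rho(x)}$, suitably normalized, sum to $O(k)$. The
first fact reduces the doubling bound of Theorem~\ref{thm:gaussian} to
$O(k^2\log n)$ pairs of balls, and we handle each pair by its Gaussian width instead
of a net.

For the bound $O(\eps^{-2}\log k)$, we apply a Gaussian map and then repair every
point whose distance to some anchor is distorted. The repair is the
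terminal-embedding construction of~\cite{MMMR18,NN19}. Afterwards, every pair has
additive error $O(\min\{\rho(x),\rho(y)\})$. Charging a pair to its denser endpoint
follows the orientation argument of~\cite{DK26}. The minimum is at most
$\sqrt{\rho(x)\rho(y)}$, so by the second fact, it is enough that each pair is
affected with probability $O(\eps/k)$.

For the bound $O(\eps^{-1}\sqrt{k\log k})$, we keep the span of the anchors exactly,
along with $t$ more directions chosen greedily as in~\cite{SW18}. The residuals are
mapped randomly to $\R^t$ and rescaled to their original lengths. The first step
bounds the average correlation of residuals in a cluster by $\sqrt{k/t}$. The second
has accuracy $\sqrt{(\log k)/t}$, and the final error is the product of the two. A
similar gain from combining deflation with random projection occurs in trace
estimation~\cite{MMMW21}. Our costs are not quadratic, so we linearize the distance
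and control the linear term by Grothendieck's inequality.

The lower bound of Theorem~\ref{thm:main} takes the most work. As in~\cite{LN17},
the instance consists of basis vectors and sparse combinations of them. A
cost-preserving map need not preserve individual distances, but we show that on
average it is close to a linear map $A$. We then match the sparse vectors to blocks
of basis vectors, favoring pairs that are correlated inside the kernel of $A$. This
correlation is present in the input and absent from its image. The matching comes
from a Riesz product, which gains the factor $\sqrt{\log k}$, and a stopping time
keeps the clusters balanced.

\subsection{Conclusions}

The optimal dimension for preserving all min-sum costs is now known up to constant
factors for unrestricted maps, and for oblivious linear maps when
$\eps\ge n^{-1/2}$. The map of Theorem~\ref{thm:main} must see the data first, so it
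does not replace the Gaussian map in one-pass settings. We leave open the optimal
dimension for oblivious nonlinear maps, and for maps that need to preserve only the
value $\OPT$.

\section{Preliminaries}

Logarithms are in base $2$, and $O(\cdot)$ and $\Omega(\cdot)$ hide universal
constants. Let $B(x,r)$ be the multiset of points of $X$ at distance at most $r$
from $x$. If $\OPT=0$, then $X$ has at most $k$ distinct points, and our upper bounds
follow from the JL Lemma or from an isometry into $\R^k$. We therefore assume
$\OPT>0$ when proving them.

\subsection{Gaussian JL Maps}

For a bounded set $T\subset\R^d$, let $\rad(T)=\sup_{v\in T}\norm v$. Its Gaussian
width is $\gw(T)=\E\sup_{v\in T}\ip gv$, where $g\sim N(0,I_d)$.

\begin{lemma}[Gaussian Deviation {\cite[Theorem 1.4]{LMPV17}}]\label{lem:deviation}
Let $G$ be a Gaussian JL map into $\R^t$, let $T$ be bounded, and let $\beta\ge1$.
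With probability at least $1-e^{-\beta^2}$,
\[
  \sup_{v\in T}\bigl|\norm{Gv}-\norm v\bigr|
  \le O\Bigl(\frac{\gw(T)+\beta\rad(T)}{\sqrt t}\Bigr).
\]
\end{lemma}

Taking $T=\{v\}$ and integrating the tail gives
\begin{equation}\label{eq:moment}
  \forall p\ge1,\qquad
  \bigl(\E\bigl|\norm{Gv}-\norm v\bigr|^p\bigr)^{1/p}\le O(\sqrt{p/t})\norm v .
\end{equation}
A ball $B(x,r)$ is covered by $2^{j\ddim(X)}$ balls of radius $2^{-j}r$. Dudley's
inequality (see \cite[Chapter 8]{Ver18}) thus gives
\begin{equation}\label{eq:dudley}
  \gw(B(x,r))\le O(r)\sum_{j\ge1}2^{-j}\sqrt{j\ddim(X)}=O\bigl(r\sqrt{\ddim(X)}\bigr).
\end{equation}

\subsection{Grothendieck's Inequality}

For a real matrix $M$ indexed by $X\times X$ and for $C\subseteq X$, define
\[
  \norm M_C=\max_{\alpha,\beta\in[-1,1]^C}\ \sum_{x,y\in C}\alpha_x\beta_yM_{xy}.
\]
If $M$ is symmetric and $Q(\alpha)=\alpha^{\top}M\alpha$, then
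\begin{equation}\label{eq:polar}
  \alpha^{\top}M\beta=Q\bigl(\tfrac{\alpha+\beta}2\bigr)-Q\bigl(\tfrac{\alpha-\beta}2\bigr).
\end{equation}
We write $M\circ\Gamma$ for the entrywise product.

\begin{lemma}[Grothendieck's Inequality, see \cite{AN06}]\label{lem:groth}
If $\Gamma$ is positive semidefinite, then
$\norm{M\circ\Gamma}_C\le2\,(\max_x\Gamma_{xx})\,\norm M_C$.
\end{lemma}

\subsection{Local Scales and Anchors}

Part~(a) of the next lemma is a version of the movement charge in~\cite{DK26}. The
anchors are selected by the greedy rule of Mettu and Plaxton~\cite{MP03}.

\begin{lemma}[Anchors]\label{lem:anchors}
One can compute in polynomial time a number $0<\lambda\le\OPT/k$, a function
$\rho:X\to[\lambda/n^2,\lambda]$ and a set $K\subseteq X$ such that
\begin{enumerate}
\item[(a)] $\sum_{C\in\calP}|C|\sum_{x\in C}\rho(x)\le6\cost(\calP)$ for every
$k$-partition $\calP$;
\item[(b)] $\sum_{x\in X}\sqrt{\rho(x)}\le3k\sqrt\lambda$;
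\item[(c)] $|K|\le5k$, and $\dist(x,K)\le2\rho(x)$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\lambda>0$, define $\rho(x)=\min\{r>0:\ r|B(x,r)|^2\ge\lambda\}$. The minimum
is attained and lies in $[\lambda/n^2,\lambda]$. Let $x\in C\subseteq X$, and let
$\bar d$ be the average distance from $x$ to the points of $C$. At least half of $C$
lies in $B(x,2\bar d)$, so $\rho(x)\le2\bar d+4\lambda/|C|^2$. Summing over $x\in C$
gives
\[
  |C|\sum_{x\in C}\rho(x)\le2\cost(C)+4\lambda .
\]
This proves (a) whenever $\lambda\le\OPT/k$. Applying it to an optimal partition
$\calP^*$ and using Cauchy--Schwarz twice, we get
\[
  \sum_{x\in X}\sqrt{\rho(x)}
  \le\sum_{C\in\calP^*}\sqrt{2\cost(C)+4\lambda}
  \le\sqrt{k(2\OPT+4k\lambda)} .
\]
This proves (b) whenever $\lambda\ge\OPT/(2k)$. Start with $\lambda$ equal to the
least positive distance divided by $k$, and double it until (b) holds. The final
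value is at most $\OPT/k$.

To build $K$, scan $X$ in nondecreasing order of $\rho$, and add $x$ to $K$ if its
distance from the current set $K$ exceeds $2\rho(x)$. Then $\dist(x,K)\le2\rho(x)$
for all $x$, and the balls $B(a,\rho(a))$ for $a\in K$ are disjoint. Every
$y\in B(a,\rho(a))$ has $\rho(y)\ge\rho(a)/2$. Indeed, otherwise $y$ was scanned
before $a$, so $a$ was within $\rho(a)+2\rho(y)<2\rho(a)$ of $K$ at its turn and would
not have been added. Hence each of these balls contributes at least
$|B(a,\rho(a))|\sqrt{\rho(a)/2}\ge\sqrt{\lambda/2}$ to the sum in (b), and
$|K|\le3\sqrt2\,k\le5k$.
\end{proof}

From now on, $a_x$ denotes a point of $K$ nearest to $x$.

\section{Oblivious Dimension Reduction}

In this section we prove Theorems~\ref{thm:gaussian} and~\ref{thm:linear-lb}. Here
and later, it suffices to prove upper bounds with error $O(\eps)$ and then rescale
$\eps$. The letter $G$ always denotes a Gaussian JL map into $\R^t$.

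\subsection{Upper Bound for Doubling Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}, part 1]
For anchors $a,a'\in K$ and a radius $r=2^i\lambda/n^2$ with
$0\le i\le\lceil2\log n\rceil$, let
\[
  T_{a,a',r}=\{x-y:\ x\in B(a,2r),\ y\in B(a',2r)\}.
\]
By \eqref{eq:dudley}, this set has width $O(r\sqrt{\ddim(X)})$. There are
$O(k^2\log n)$ such sets. So with probability at least $1-\delta$,
Lemma~\ref{lem:deviation} holds for all of them with
$\beta^2=O(\log(k/\delta)+\log\log n)$.

Given $x,y\in X$, take the least radius $r\ge\max\{\rho(x),\rho(y)\}$. Then
$r\le2(\rho(x)+\rho(y))$. The set $T_{a_x,a_y,r}$ contains $x-y$, and its radius is
at most $\norm{x-y}+8r$. By the choice of $t$,
\[
  \bigl|\norm{G(x-y)}-\norm{x-y}\bigr|\le\eps\bigl(\norm{x-y}+\rho(x)+\rho(y)\bigr).
\]
Sum this over the pairs inside the clusters of a $k$-partition $\calP$. By
Lemma~\ref{lem:anchors}(a), the total error is at most $13\eps\cost(\calP)$.
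\end{proof}

\subsection{Upper Bound for Aspect Ratio}

We bound the expected distortion in excess of $\eps$, as in~\cite{MMR19,CJK23}.

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}, part 2]
If $n<2k$, the JL Lemma applies. Otherwise, scale the distances to lie in
$[1,\Delta]$, so that $\OPT\ge n^2/k-n\ge n^2/(2k)$. For $x\ne y$, let $Z_{xy}\ge0$ be
the relative error of $G$ on $x-y$. Let $p=\log(2k\Delta/\delta)$. By
\eqref{eq:moment},
\[
  \E(Z_{xy}-\eps)_+\le\eps\E(Z_{xy}/\eps)^p\le\eps2^{-p}.
\]
By Markov's inequality, with probability at least $1-\delta$ we have
$\sum_{x\ne y}\norm{x-y}(Z_{xy}-\eps)_+\le\eps n^2/(2k)\le\eps\OPT$. The error on
every $k$-partition $\calP$ is then at most $2\eps\cost(\calP)$.
\end{proof}

\subsection{Lower Bounds}

We use the hard instances of~\cite{DK26}, with arbitrary unit vectors in place of
their orthogonal directions. Two known results are needed, both for $0<\eps<1/2$.
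\begin{itemize}
\item If a random linear map $\R^d\to\R^t$ preserves the norm of each fixed vector
within $1\pm\eps$ except with probability less than $\delta<1/2$, then
$t=\Omega(\min\{d,\eps^{-2}\log(1/\delta)\})$ \cite{JW13,KMN11}.
\item There are $d^3+d$ vectors in $\R^d$ such that every linear map into $\R^t$ that
preserves their squared norms within $1\pm\eps$ has
$t=\Omega(\min\{d,\eps^{-2}\log d\})$ \cite{LN16}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:linear-lb}]
Note that $n\ge\eps_0^{-2}$ is large. Given unit vectors $y_1,\dots,y_N$, let $X$
consist of $n-N$ copies of the origin and the points $Y=\{x_1,\dots,x_N\}$, chosen in
one of three ways:
\begin{enumerate}
\item[(i)] $N=\min\{2^{\lfloor D\rfloor}-1,\lfloor n^{1/5}\rfloor\}$ and $x_i=y_i$;
\item[(ii)] $N=\lfloor\frac1{10}\log n\rfloor$ and $x_i=4^iy_i$;
\item[(iii)] $N=k$ and $x_i=4^iy_i$.
\end{enumerate}
We use the option with the largest $N$, so $\log N=\Omega(L)$. In (i) there are at
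most $2^D$ distinct points. In (ii) and (iii), if a ball of radius $r$ contains two
distinct points, then all its points have norm at most $8r/3$, and it is covered by
$B(0,r/2)$ and two single points. So $\ddim(X)\le D$ in all cases.

We claim that an $\eps$-cost-preserving linear map $A$ has
$\norm{Ay_i}\in1\pm2\eps$ for all $i$. Place $x_i$ in one cluster with the copies of
the origin. This cluster costs $2(n-N)\norm{x_i}$. In (iii), make the other $k-1$
points singletons, and the claim follows. In (i) and (ii), put them in a second
cluster. In these two cases $\cost(Y)\le\sqrt n/2\le\eps(n-N)$, and the partition
that separates $Y$ from the origin shows that $\cost(AY)\le(1+\eps)\cost(Y)$.
Therefore
\[
  2(n-N)\bigl|\norm{Ax_i}-\norm{x_i}\bigr|\le2\eps(n-N)\norm{x_i}+2\cost(Y),
\]
and the claim follows because $\norm{x_i}\ge1$.

For part 1, draw the $y_i$ independently and uniformly from the unit sphere. By
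averaging, some fixed $A$ preserves all their norms within $1\pm2\eps$ with
probability at least $1/2$. So $A$ fails on less than a $1/N$ fraction of the sphere.
Composing $A$ with a uniformly random orthogonal map, the first result above gives
$t=\Omega(\min\{d,\eps^{-2}\log N\})$.

For part 2, choose $c_0$ so that $N\ge\eps^{-10}$. Let the $y_i$ be the normalized
vectors of the second result, repeated if necessary, for dimension
$d=\lfloor(N/2)^{1/3}\rfloor$ and accuracy $5\eps$. Since $d\ge\eps^{-2}\log d$, we
get $t=\Omega(\eps^{-2}\log N)$.
\end{proof}

\section{Data-Dependent Dimension Reduction}

We now prove Theorem~\ref{thm:main}. We give one map for each term of $t^*(k,\eps)$,
then construct the hard instance, and combine the three results in
Section~\ref{sec:final}.

\subsection{Upper Bound for Many Clusters}

\begin{proposition}[Repaired Gaussian Map]\label{prop:many}
One can compute in randomized polynomial time a map of $X$ into
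$O(\eps^{-2}\log(k/\eps))$ dimensions that is $O(\eps)$-cost-preserving with
probability at least $4/5$.
\end{proposition}

\begin{proof}
Let $t$ be a large constant times $\eps^{-2}\log(k/\eps)$. Let $T$ be the convex hull
of the origin and the vectors $(a-a')/\norm{a-a'}$ for distinct $a,a'\in K$. Then
$\gw(T)=O(\sqrt{\log k})$, so with probability at least $9/10$,
\begin{equation}\label{eq:hull}
  \forall y\in T,\qquad\bigl|\norm{Gy}-\norm y\bigr|\le\eps .
\end{equation}
Say that $G$ \emph{distorts} $v$ if $\norm{Gv}\notin(1\pm\eps)\norm v$. A point $x$ is
\emph{bad} if $G$ distorts $x-a$ for some $a\in K$. A pair $(x,y)$ is \emph{bad} if
$x$ or $y$ is bad, or if $G$ distorts $x-y$. By a union bound over $10k+1$ vectors,
each pair is bad with probability at most $\eps/(90k)$. Lemma~\ref{lem:anchors}(b)
gives $\sum_{x,y}\sqrt{\rho(x)\rho(y)}\le9k^2\lambda\le9k\OPT$. So with probability
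at least $9/10$,
\begin{equation}\label{eq:badpairs}
  \sum_{(x,y)\text{ bad}}\sqrt{\rho(x)\rho(y)}\le\eps\OPT .
\end{equation}
Assume \eqref{eq:hull} and \eqref{eq:badpairs}. By the former, no anchor is bad.

If $x$ is not bad, set $f(x)=(Gx,0)\in\R^{t+1}$. If $x$ is bad, we
follow~\cite{MMMR18,NN19}. Let $u=x-a_x$. By the minimax theorem and \eqref{eq:hull},
\[
  \min_{\norm v\le\norm u}\ \max_{y\in T}\ \bigl(\ip uy-\ip v{Gy}\bigr)
  =\max_{y\in T}\bigl(\ip uy-\norm u\norm{Gy}\bigr)\le\eps\norm u .
\]
Take a minimizer $v$, which convex programming finds to any desired accuracy, and set
\[
  f(x)=\Bigl(Ga_x+v,\ \sqrt{\norm u^2-\norm v^2}\Bigr).
\]
For $a\in K$, we have $\norm u\le\norm{x-a}$ and $\norm{a_x-a}\le2\norm{x-a}$.
Expanding both squares and using $T=-T$,
\[
  \bigl|\norm{f(x)-f(a)}^2-\norm{x-a}^2\bigr|
  \le3\eps\norm{a_x-a}^2+2\eps\norm u\norm{a_x-a}\le16\eps\norm{x-a}^2 .
\]
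Thus $\norm{f(x)-f(a)}\in(1\pm16\eps)\norm{x-a}$ for all $x\in X$ and $a\in K$.

Now consider a bad pair, labeled so that $\rho(y)\le\rho(x)$. Replacing $y$ by $a_y$
on both sides gives
\begin{align*}
  \bigl|\norm{f(x)-f(y)}-\norm{x-y}\bigr|
  &\le16\eps\norm{x-a_y}+(2+16\eps)\norm{y-a_y}\\
  &\le16\eps\norm{x-y}+20\sqrt{\rho(x)\rho(y)} .
\end{align*}
Every other pair has error at most $\eps\norm{x-y}$. By \eqref{eq:badpairs}, the
error on a $k$-partition $\calP$ is at most $36\eps\cost(\calP)$.
\end{proof}

\subsection{Upper Bound for Few Clusters}

\begin{proposition}[Deflated Gaussian Map]\label{prop:few}
For every integer $t\ge1$, one can compute in randomized polynomial time a map
$f:X\to\R^{5k+2t}$ that is $O(\sqrt{k\log k}/t)$-cost-preserving with probability at
least $4/5$.
\end{proposition}

The proof has three steps. We choose a subspace to keep exactly, expand the error of
one pair, and then sum over a cluster.

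Let $V$ be a linear subspace containing $K$, with orthogonal projection $\Pi$. Write
\[
  x=\Pi x+r_xu_x,\qquad r_x=\dist(x,V)\le2\rho(x),\qquad w_x=\sqrt{r_x/\lambda},
\]
where $u_x\perp V$ is a unit vector. Our map has the form $f(x)=(\Pi x,\,r_xv_x)$ for
unit vectors $v_x\in\R^t$. It preserves exactly every distance from a point with
$r_x=0$, so we omit such points from the sums below.

\begin{lemma}[Flat Residuals]\label{lem:flat}
One can compute $V\supseteq K$ of dimension at most $5k+t$ such that
$\sum_xw_x\le5k$, and $\sum_xw_x\ip{u_x}e^2\le20k/t$ for every unit vector $e$.
\end{lemma}

\begin{proof}
Start with the span of $K$. Then $\sum_xw_x\le3\sqrt2\,k\le5k$ by
Lemma~\ref{lem:anchors}(b). While the second condition fails, add to $V$ a top unit
eigenvector $e$ of $\sum_xw_xu_xu_x^{\top}$, which is orthogonal to $V$. This
multiplies $w_x$ by $(1-\ip{u_x}e^2)^{1/4}\le1-\ip{u_x}e^2/4$. So each step decreases
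$\sum_xw_x$ by more than $5k/t$, and there are fewer than $t$ steps.
\end{proof}

\begin{lemma}[Linearization]\label{lem:linearize}
Let $Z_{xy}=\bigl|\norm{v_x-v_y}-\norm{u_x-u_y}\bigr|$ and
$M_{xy}=w_xw_y(\ip{u_x}{u_y}-\ip{v_x}{v_y})$. There is a positive semidefinite matrix
$\Gamma$ with diagonal entries at most $1$ such that for all $x,y$,
\[
  \Bigl|\norm{f(x)-f(y)}-\norm{x-y}-\lambda\Gamma_{xy}M_{xy}\Bigr|
  \le\lambda w_xw_yZ_{xy}\bigl(|\ip{u_x}{u_y}|+Z_{xy}\bigr).
\]
\end{lemma}

\begin{proof}
Let $D_{xy}^2=\norm{\Pi(x-y)}^2+r_x^2+r_y^2$ and $\Gamma_{xy}=\sqrt{r_xr_y}/D_{xy}$.
Then $\Gamma_{xx}=1/\sqrt2$. The matrix $\Gamma$ is positive semidefinite because the
Gaussian kernel is, and
\[
  \frac1{D_{xy}}=\frac2{\sqrt\pi}\int_0^\infty
  e^{-s^2r_x^2}\,e^{-s^2r_y^2}\,e^{-s^2\norm{\Pi x-\Pi y}^2}\,ds .
\]
Fix $x,y$, and write $\mu=\ip{u_x}{u_y}$, $\mu'=\ip{v_x}{v_y}$ and
$\gamma=2r_xr_y/D_{xy}^2\le1$. Then $\norm{x-y}=D_{xy}\sqrt{1-\gamma\mu}$ and
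$\norm{f(x)-f(y)}=D_{xy}\sqrt{1-\gamma\mu'}$. Let
$\delta=\norm{f(x)-f(y)}-\norm{x-y}$. Taking a difference of squares,
\[
  \delta\cdot\frac{\sqrt{1-\gamma\mu}+\sqrt{1-\gamma\mu'}}2
  =\frac{r_xr_y(\mu-\mu')}{D_{xy}}=\lambda\Gamma_{xy}M_{xy}.
\]
We have $|1-\sqrt{1-s}|\le|s|$ for $|s|\le1$, and $|\mu-\mu'|\le2Z_{xy}$. Hence
\[
  |\delta-\lambda\Gamma_{xy}M_{xy}|\le|\delta|\,\frac{|\mu|+|\mu'|}2
  \le|\delta|\,(|\mu|+Z_{xy}).
\]
Finally, $\norm{x-y}^2=\norm{\Pi(x-y)}^2+(r_x-r_y)^2+r_xr_y\norm{u_x-u_y}^2$, and
$\norm{f(x)-f(y)}^2$ is the same expression with $v$ in place of $u$. By the triangle
inequality in $\R^2$, $|\delta|\le\sqrt{r_xr_y}\,Z_{xy}=\lambda w_xw_yZ_{xy}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Take $V$ from Lemma~\ref{lem:flat}, and set $v_x=Gu_x/\norm{Gu_x}$. Let
$Y_x=\norm{v_x-Gu_x}=\bigl|\norm{Gu_x}-1\bigr|$, and note that
\[
  Z_{xy}\le Y_x+Y_y+\bigl|\norm{G(u_x-u_y)}-\norm{u_x-u_y}\bigr| .
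\]
Put $p=2+\log k$ and $\nu=\sqrt{20k/t}$, and define
\[
  T=\Bigl\{\sum_xw_x\alpha_xu_x:\ \alpha\in[-1,1]^X,\ \sum_xw_x|\alpha_x|\le1\Bigr\}.
\]
Cauchy--Schwarz and Lemma~\ref{lem:flat} give $\rad(T)\le\min\{1,\nu\}$. By
H\"older's inequality, $\sup_{y\in T}\ip gy\le(\sum_xw_x|\ip g{u_x}|^p)^{1/p}$. Since
$(5k)^{1/p}=O(1)$, it follows that $\gw(T)=O(\sqrt p)$.

Let $\eta$ be a large constant times $\sqrt{(\log k)/t}$. Each of the following
holds with probability at least $19/20$, the first two by \eqref{eq:moment} and
Markov's inequality, and the third by Lemma~\ref{lem:deviation}:
\begin{equation}\label{eq:three}
  \sum_xw_xY_x^p\le\eta^p,\qquad
  \sum_{x,y}w_xw_yZ_{xy}^p\le\eta^p,\qquad
  \sup_{y\in T}\bigl|\norm{Gy}-\norm y\bigr|\le\eta .
\end{equation}
Assume all three. Fix any $C\subseteq X$, and let $W_C=\max\{1,\sum_{x\in C}w_x\}$.
H\"older's inequality and Lemma~\ref{lem:flat} give
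\[
  \sum_{x\in C}w_xY_x\le W_C\eta,\qquad
  \sum_{x,y\in C}w_xw_yZ_{xy}^2\le W_C^2\eta^2,\qquad
  \sum_{x,y\in C}w_xw_y\ip{u_x}{u_y}^2\le W_C^2\nu^2 .
\]
By Cauchy--Schwarz, the right-hand sides in Lemma~\ref{lem:linearize} sum over
$x,y\in C$ to at most $\lambda W_C^2\eta(\nu+\eta)$.

We turn to the linear terms. For $\alpha\in[-1,1]^C$, let
$\bar u=\sum_{x\in C}w_x\alpha_xu_x$ and $\bar v=\sum_{x\in C}w_x\alpha_xv_x$. Then
$\bar u\in W_CT$, so $\norm{\bar u}\le W_C\nu$. Also
$\norm{\bar v-G\bar u}\le\sum_{x\in C}w_xY_x\le W_C\eta$, so
$\bigl|\norm{\bar v}-\norm{\bar u}\bigr|\le2W_C\eta$ by \eqref{eq:three}. Thus
\[
  |\alpha^{\top}M\alpha|=\bigl|\norm{\bar u}^2-\norm{\bar v}^2\bigr|
  \le4W_C^2\eta(\nu+\eta).
\]
By \eqref{eq:polar} and Lemma~\ref{lem:groth},
$|\sum_{x,y\in C}\Gamma_{xy}M_{xy}|\le16W_C^2\eta(\nu+\eta)$.

Altogether, $f$ changes the cost of $C$ by at most
$17\lambda W_C^2\eta(\nu+\eta)=O(\sqrt{k\log k}/t)\cdot\lambda W_C^2$. By
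Cauchy--Schwarz, $\lambda W_C^2\le\lambda+|C|\sum_{x\in C}r_x$. So for every
$k$-partition, Lemma~\ref{lem:anchors}(a) gives
$\sum_{C\in\calP}\lambda W_C^2\le13\cost(\calP)$, which completes the proof.
\end{proof}

\subsection{A Lower Bound for Arbitrary Maps}

\subsubsection{Construction}

Fix integers $\ell,s\ge1$, and set $m=\ell s$, $q=\lfloor\ell^{1/4}\rfloor$ and
$\Lambda=\sum_{j=1}^q1/j$. Let $\Omega=([m]\times\{\pm1\})^q$ and $N=|\Omega|=(2m)^q$.
For $\omega=((i_1,\sigma_1),\dots,(i_q,\sigma_q))\in\Omega$, define
\[
  u(\omega)=\frac1{\sqrt\Lambda}\sum_{j=1}^q\frac{\sigma_je_{i_j}}{\sqrt j}\in\R^m,
  \qquad
  \tilde u(\omega)=
  \begin{cases}u(\omega)&\text{if $i_1,\dots,i_q$ are distinct,}\\0&\text{otherwise.}\end{cases}
\]
The multiset $X$ has one \emph{sparse point} $x_\omega=\tilde u(\omega)$ for each
$\omega\in\Omega$. It also has $N$ \emph{basis points}, namely $N/(2m)$ copies of each
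of $\pm e_1,\dots,\pm e_m$. Thus $n=2N$, all points have norm at most $1$, and their
mean is $0$. We allow a map to send coincident points to different images.

\begin{proposition}[Hard Instance]\label{prop:hard}
There are constants $c>0$ and $\ell_0\ge2$ with the following property. Suppose that
$\ell=1$ and $\eps s\le c$, or that $\ell\ge\ell_0$ and
$\eps s\le c\sqrt{(\log\ell)/\ell}$. If $k\ge2\ell$, then every
$\eps$-cost-preserving map $f:X\to\R^t$ has $t>m/2$.
\end{proposition}

Fix an $\eps$-cost-preserving map $f:X\to\R^t$, with $k\ge2\ell$. We will use only
the following consequence:
\begin{equation}\label{eq:additive}
  |\cost(f(\calP))-\cost(\calP)|\le O(\eps)\sum_{C\in\calP}|C|^2
  \qquad\text{for every $2\ell$-partition $\calP$.}
\end{equation}
This also holds if $f$ is cost-preserving for an instance obtained by moving each
point of $X$ by at most $\eps$. The proposition therefore yields hard instances with
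distinct points as well. The constants in $O(\cdot)$ below do not depend on $c$ or
$\ell_0$.

\subsubsection{From Costs to Inner Products}

Write $\E_x$ for the average over $x\in X$. Call a matrix $M$ \emph{negligible} if
$\sum_{C\in\calP}\norm M_C\le O(\eps)\sum_{C\in\calP}|C|^2$ for every partition
$\calP$ of $X$ into at most $\ell$ parts of equal size. A sum of $O(1)$ negligible
matrices is negligible. We use two more facts, the second of which comes from the
partition $\{X\}$.
\begin{enumerate}
\item[(F1)] If $|M_{xy}|\le\delta_x+\delta_y$ for all $x,y$, and
$\E_x\delta_x=O(\eps)$, then $M$ is negligible.
\item[(F2)] If $M$ is negligible, then $\E_x|\E_yM_{xy}|=O(\eps)$.
\end{enumerate}

\begin{lemma}[Inner Products]\label{lem:inner}
There is a map $g:X\to\R^t$ with $\norm{g(x)}\le4$ for all $x$, such that the matrix
$H_{xy}=\ip{g(x)}{g(y)}-\ip xy$ is negligible and $\E_x|H_{xx}|=O(\eps)$.
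\end{lemma}

\begin{proof}
We first show that $S_{xy}=\norm{f(x)-f(y)}-\norm{x-y}$ is negligible. Given $\calP$,
let $Q(\alpha)=\sum_{C\in\calP}\sum_{x,y\in C}\alpha_x\alpha_yS_{xy}$. For
$\alpha\in\{\pm1\}^X$, we have $\alpha_x\alpha_y=2\cdot\one[\alpha_x=\alpha_y]-1$.
Applying \eqref{eq:additive} to $\calP$ and to its refinement by the signs gives
$|Q(\alpha)|\le O(\eps)\sum_C|C|^2$. Since $S$ has zero diagonal, $Q$ is multilinear,
and the bound extends to $[-1,1]^X$. Now \eqref{eq:polar} shows that $S$ is
negligible.

Translate $f$ to have mean $0$. Then
$\norm{f(x)}\le\E_y\norm{f(x)-f(y)}\le2+\delta_x$, where $\delta_x=|\E_yS_{xy}|$ has
mean $O(\eps)$ by (F2). Project each $f(x)$ onto the ball of radius $2$ around the
origin, which moves it by at most $\delta_x$. Translate again to get mean $0$, and
call the result $g$. Then $\norm{g(x)}\le4$, and
$S'_{xy}=\norm{g(x)-g(y)}-\norm{x-y}$ is negligible by (F1).

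The kernel $\norm a+\norm b-\norm{a-b}$ is positive semidefinite on Euclidean
space~\cite{Sch38}. So by Lemma~\ref{lem:groth}, multiplying a matrix entrywise by the
distance matrix of points of norm $O(1)$ increases each $\norm\cdot_C$ by at most a
constant factor. Hence
\[
  S''_{xy}=\norm{g(x)-g(y)}^2-\norm{x-y}^2=S'_{xy}\bigl(\norm{g(x)-g(y)}+\norm{x-y}\bigr)
\]
is negligible. We also have $S''_{xy}=H_{xx}+H_{yy}-2H_{xy}$, and the rows of $H$ sum
to zero because $g(X)$ and $X$ are centered. Therefore
$H_{xx}=\E_yS''_{xy}-\frac12\E_{x',y}S''_{x'y}$. By (F2), $\E_x|H_{xx}|=O(\eps)$, and
then $H$ is negligible by (F1).
\end{proof}

Let $A$ be the $t\times m$ matrix whose $i$th column is the average of
$\ip x{e_i}\,g(x)$ over the $N/m$ basis points $x$ equal to $\pm e_i$. Define
\[
  F(\omega)=g(x_\omega),\qquad h(\omega)=A^{\top}F(\omega)-\tilde u(\omega)\in\R^m .
\]
From now on, $\omega$ is uniform in $\Omega$. Lemma~\ref{lem:inner} and Jensen's
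inequality give
\begin{equation}\label{eq:norms}
  \E\norm F^2\le1+O(\eps),\qquad\frac1m\sum_{i=1}^m\norm{Ae_i}^2\le1+O(\eps).
\end{equation}

\subsubsection{Balanced Tests and Near-Linearity}

Split $[m]$ into blocks $B_1,\dots,B_\ell$ of size $s$, and let $h_{B_b}$ be the
restriction of $h$ to $B_b$. Independently of $\omega$, pick a uniform $b\in[\ell]$,
and let $z\in\R^m$ have independent uniform entries $\pm s^{-1/2}$ on $B_b$ and zeros
elsewhere. Then $\norm z=1$ and $\E zz^{\top}=I/m$.

A function of two independent random variables is \emph{$\theta$-balanced} if it is
nonnegative and, whenever either variable is fixed, its expectation over the other is
at most $\theta$.

\begin{lemma}[Balanced Tests]\label{lem:tests}
\leavevmode
\begin{enumerate}
\item[(a)] If $\phi(z,\omega)$ is $1$-balanced and $\phi\le\ell$, then
$\E\bigl[\phi\,|\ip hz|\bigr]=O(\eps\sqrt s)$.
\item[(b)] If $\psi(b,\omega)$ is $1$-balanced, then
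$\E\bigl[\psi\,\norm{h_{B_b}}\bigr]=O(\eps s)$.
\item[(c)] If $\phi(z,\omega)$ is $1$-balanced and $\phi^2$ is $\ell^{2/3}$-balanced,
then $\E\bigl[\phi\,|\ip hz|\bigr]=O(\eps\sqrt s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each block, fix a possible value $z_b$ of $z$ supported on $B_b$. Let
$\Omega_1,\dots,\Omega_\ell\subseteq\Omega$ be disjoint sets of size at most $N/\ell$.
Let $C_b$ consist of the basis points $\pm e_i$ with $i\in B_b$ and the sparse points
$x_\omega$ with $\omega\in\Omega_b$. These sets extend to a partition of $X$ into
$\ell$ equal parts. On $C_b$, take $\alpha_x=\sqrt s\ip x{z_b}$ for the basis points
and $\beta_{x_\omega}=\operatorname{sign}\ip{h(\omega)}{z_b}$ for the sparse points,
and set all other coefficients to $0$. Since $H$ is negligible,
\[
  \frac{N\sqrt s}m\sum_b\sum_{\omega\in\Omega_b}|\ip{h(\omega)}{z_b}|
  \le O(\eps)\frac{N^2}\ell .
\]
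The polytope of vectors $y\ge0$ with $\sum_by_{b,\omega}\le1$ for all $\omega$ and
$\sum_\omega y_{b,\omega}\le N/\ell$ for all $b$ has integral vertices. So every $y$
in it satisfies
\begin{equation}\label{eq:fractional}
  \frac1N\sum_{b,\omega}y_{b,\omega}\,|\ip{h(\omega)}{z_b}|\le O(\eps\sqrt s).
\end{equation}
Now draw $z_1,\dots,z_\ell$ independently and uniformly, and set
\[
  p_{b,\omega}=\frac{\phi(z_b,\omega)}{2\ell}\le\frac12,\qquad
  y_{b,\omega}=p_{b,\omega}\prod_{b'\ne b}(1-p_{b',\omega}).
\]
This $y$ lies in the polytope: the numbers $y_{1,\omega},\dots,y_{\ell,\omega}$ are
probabilities of disjoint events, and $\sum_\omega p_{b,\omega}\le N/(2\ell)$. The
product is independent of $z_b$, and its expectation is at least $1/2$ because
$\E p_{b',\omega}\le1/(2\ell)$. So the expected left-hand side of
\eqref{eq:fractional} is at least $\frac14\E[\phi\,|\ip hz|]$.

(b) A $1$-balanced $\psi$ is at most $\ell$, so (a) applies to it. Given $b$ and
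$\omega$, Khintchine's inequality shows that the mean of $|\ip hz|$ is
$\Omega(\norm{h_{B_b}}/\sqrt s)$.

(c) By (a), it suffices to treat $\phi'=\phi\cdot\one[\phi>\ell]$. We have
$(\phi')^{4/3}\le\ell^{-2/3}\phi^2$. By Jensen's inequality,
$\psi(b,\omega)=(\E[(\phi')^{4/3}\mid b,\omega])^{3/4}$ is therefore $1$-balanced. The
inequalities of H\"older and Khintchine give
\[
  \E\bigl[\phi'\,|\ip hz|\bigm|b,\omega\bigr]
  \le\psi\cdot\bigl(\E[\ip hz^4\mid b,\omega]\bigr)^{1/4}
  \le O\bigl(\psi\,\norm{h_{B_b}}/\sqrt s\bigr),
\]
and (b) finishes the proof.
\end{proof}

\begin{lemma}[Near-Linearity]\label{lem:nearlinear}
We have $\E\norm{\tilde u-u}^2\le q^2/m$ and
$\E\norm{F-Au}^2=O(\eps s\sqrt q+q^2/m)$.
\end{lemma}

\begin{proof}
Two of the indices coincide with probability at most $q^2/m$. Conditioned on the
indices, $\norm u^2$ has mean $1$. This proves the first bound, and also
$\E\ip{\tilde u}u\ge1-q^2/m$.

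Lemma~\ref{lem:tests}(b) with $\psi=\ell\cdot\one[i_j\in B_b]$ gives
$\E|h_{i_j}|=O(\eps s)$ for each $j$. Hence
$\E|\ip hu|\le\sum_jj^{-1/2}\E|h_{i_j}|=O(\eps s\sqrt q)$. Now expand
\[
  \norm{F-Au}^2=\norm F^2+\norm{Au}^2-2\ip{\tilde u}u-2\ip hu ,
\]
and use \eqref{eq:norms} together with $\E uu^{\top}=I/m$.
\end{proof}

\subsubsection{A Test That Detects the Kernel}

Let $P$ be the orthogonal projection onto $\ker A$, and let
$\xi_i(z)=\sqrt m\,(Pz)_i$. With $i$ uniform in $[m]$, we have
\begin{equation}\label{eq:xi}
  \E_i\xi_i^2=\norm{Pz}^2\le1\quad\text{for all $z$},\qquad
  \E_z\xi_i^2=P_{ii}\le1\quad\text{for all $i$}.
\end{equation}
Our test will be a martingale whose increments are multiples of $\sigma_j\xi_{i_j}$.
The next lemma shows that such a martingale barely correlates with the nonlinear part
of the map.

\begin{lemma}[Small Correlation]\label{lem:bessel}
Let $\chi=\sum_{j=1}^qj^{-1/2}\sigma_j\xi_{i_j}U_j$, where $U_j$ depends only on $z$
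and the first $j-1$ coordinates of $\omega$, and $\E_\omega U_j^2\le j$ for all $z$.
Then for all functions $J(z)$ and $R(\omega)$ with values in a common Euclidean space,
\[
  \bigl|\E\bigl[\chi\,\ip JR\bigr]\bigr|
  \le\sqrt{q/m}\;\bigl(\E\norm J^2\bigr)^{1/2}\bigl(\E\norm R^2\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Summing over coordinates and using Cauchy--Schwarz, it suffices to show that
$\E_\omega(\E_z\chi J)^2\le\frac qm\E J^2$ for scalar $J$. Since $\E zz^{\top}=I/m$,
every real function $\gamma(z)$ satisfies
\[
  \E_i(\E_z\gamma\xi_i)^2=\norm{P\E_z[\gamma z]}^2\le\tfrac1m\E_z\gamma^2 .
\]
The signs $\sigma_j$ make the $q$ terms of $\E_z\chi J$ orthogonal. Fix the first
$j-1$ coordinates of $\omega$ and take $\gamma=U_jJ$. This gives
\[
  \E_\omega(\E_z\chi J)^2=\sum_j\frac1j\E_\omega\bigl(\E_z\xi_{i_j}U_jJ\bigr)^2
  \le\frac1m\sum_j\frac1j\E\bigl[U_j^2J^2\bigr]\le\frac qm\E J^2.\qedhere
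\]
\end{proof}

\begin{lemma}[Stopped Riesz Product]\label{lem:riesz}
Suppose that $t\le m/2$ and that $\ell$ is sufficiently large. There is a function
$\chi$ of the form in Lemma~\ref{lem:bessel} such that $|\chi|$ is $15$-balanced,
$\E_\omega\chi^2\le q$ for all $z$, and
\[
  \E\bigl[\chi\cdot(\ip uz-\ip{Au}{Az})\bigr]\ge\tfrac18\sqrt{\Lambda/m}.
\]
\end{lemma}

\begin{proof}
Let $M_0=1$ and $M_j=M_{j-1}(1+\sigma_j\xi_{i_j}/\sqrt j)$. For fixed $z$, this is a
martingale with respect to the coordinates of $\omega$. By \eqref{eq:xi},
$M_j^2/(j+1)$ is a supermartingale, so $\E_\omega M_j^2\le j+1$. For real $a$, we have
$\E_\sigma|1+\sigma a|=1+(|a|-1)_+$ and
\[
  \sum_{j\ge1}\Bigl(\frac{|a|}{\sqrt j}-1\Bigr)_+
  \le\int_0^{a^2}\Bigl(\frac{|a|}{\sqrt r}-1\Bigr)dr=a^2 .
\]
The factors of $M_q$ are independent given $z$, so
$\E_\omega|M_q|\le\exp(\E_i\xi_i^2)\le e$. This bound is the reason for the weights
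$j^{-1/2}$ in the construction.

Let $\tau$ be the first $j<q$ at which $\E_z|M_j|>12$ or $\E_zM_j^2>4(j+1)$, and let
$\tau=q$ if there is none. This stopping time does not depend on $z$, and $\tau\ge1$.
The process $\E_z|M_j|$ is a submartingale with mean at most $e$, and
$\E_zM_j^2/(j+1)$ is a nonnegative supermartingale that starts at $1$. Doob's maximal
inequalities give $\Pr[\tau<q]\le e/12+1/4<1/2$.

Set $\chi=M_\tau-1$. It has the required form with $U_j=M_{j-1}\one[\tau\ge j]$. For
every $z$, optional stopping gives $\E_\omega|\chi|\le e+1$ and
$\E_\omega\chi^2\le q$. For every $\omega$, Cauchy--Schwarz and \eqref{eq:xi} give
\[
  \E_z|M_\tau|\le\E_z|M_{\tau-1}|+\tau^{-1/2}\bigl(\E_zM_{\tau-1}^2\bigr)^{1/2}\le12+2 .
\]
So $|\chi|$ is $15$-balanced.

In the product $\chi u$, a term that pairs two different steps has mean zero, because
the later of the two signs is independent of everything else in it. Therefore
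\[
  \E_\omega[\chi u]=\frac1{\sqrt\Lambda}\sum_j\frac{\E_\omega U_j}j\,\E_i[\xi_ie_i]
  =\frac1{\sqrt{\Lambda m}}\sum_j\frac{\E_\omega U_j}j\,Pz .
\]
This vector lies in $\ker A$. The expectation in the statement thus equals
\[
  \frac1{\sqrt{\Lambda m}}\sum_j\frac1j\E\bigl[U_j\norm{Pz}^2\bigr].
\]
Since $t\le m/2$, we have $\E\norm{Pz}^2=\operatorname{rank}(P)/m\ge1/2$. The function
$M_{j-1}-1$ also has the form in Lemma~\ref{lem:bessel}. Applying that lemma to it,
with $J=\norm{Pz}^2$ and $R=\one[\tau\ge j]$, gives
\[
  \E\bigl[U_j\norm{Pz}^2\bigr]\ge\E\norm{Pz}^2\cdot\Pr[\tau\ge j]-\sqrt{q/m}
  \ge\tfrac14-\sqrt{q/m}\ge\tfrac18 .
\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Suppose that $t\le m/2$. If $\ell=1$, then $q=1$ and $\tilde u=u$ is a unit vector.
Since $PA^{\top}=0$, we have $Ph=-Pu$, and so $\E\norm h\ge\E\norm{Pu}^2\ge1/2$. But
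Lemma~\ref{lem:tests}(b) with $\psi=1$ gives $\E\norm h=O(\eps s)=O(c)$. This is a
contradiction for small $c$.

Now let $\ell\ge\ell_0$, and take $\chi$ from Lemma~\ref{lem:riesz}. Let
$\calG=\{\omega:\E_z\chi^2\le\ell^{2/3}\}$. By Markov's inequality,
$\Pr[\omega\notin\calG]\le q\ell^{-2/3}$. Lemma~\ref{lem:tests}(c) applies to
$|\chi|\one_{\calG}/15$, and gives
\begin{equation}\label{eq:upper}
  \bigl|\E\bigl[\chi\,\one_{\calG}\ip hz\bigr]\bigr|=O(\eps\sqrt s).
\end{equation}
Let $J=(Az,-z)$ and $R=(\one_{\calG}F-Au,\ \one_{\calG}\tilde u-u)$. Then
\[
  \one_{\calG}\ip hz=\ip{Au}{Az}-\ip uz+\ip JR .
\]
By \eqref{eq:norms}, $\E\norm J^2=O(1)$. We may assume $c\le1$. Since $\norm F\le4$
and $\norm{\tilde u}\le1$, Lemma~\ref{lem:nearlinear} gives
\[
  q\E\norm R^2=O\Bigl(\eps sq^{3/2}+\frac{q^3}m+\frac{q^2}{\ell^{2/3}}\Bigr)
  =O\bigl(\ell^{-1/8}\sqrt{\log\ell}+\ell^{-1/4}+\ell^{-1/6}\bigr)=O(1).
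\]
By Lemma~\ref{lem:bessel}, $|\E[\chi\ip JR]|=O(1/\sqrt m)$. Combine this with
\eqref{eq:upper} and Lemma~\ref{lem:riesz}, and multiply by $\sqrt m=\sqrt{\ell s}$:
\[
  \tfrac18\sqrt\Lambda\le O(\eps s\sqrt\ell)+O(1)\le O(c\sqrt{\log\ell})+O(1).
\]
However, $\Lambda\ge\ln(q+1)\ge\frac14\ln\ell$. This is a contradiction when $c$ is
small and $\ell_0$ is large.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the upper bound. If $k\le\eps^{-2}\log k$, then
$k\le\eps^{-1}\sqrt{k\log k}=t^*(k,\eps)$, and we apply Proposition~\ref{prop:few}
with $t=\Theta(t^*(k,\eps))$. Otherwise $t^*(k,\eps)=\eps^{-2}\log k$ and
$k>\eps^{-2}$. Then $\log(k/\eps)\le2\log k$, and we apply
Proposition~\ref{prop:many}.

For the lower bound, let $\eps_1>0$ be a constant that is small in terms of the
constants $c,\ell_0$ of Proposition~\ref{prop:hard}. Observe that a cost-preserving
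map on $k+1$ points preserves every distance within $1\pm\eps$, since any pair can be
the only non-singleton cluster. There are four cases.
\begin{itemize}
\item If $\eps>\eps_1$, take a regular simplex with $k+1$ vertices. A volume argument
gives $t=\Omega(\log k)=\Omega(\eps^{-2}\log k)$. In the other cases we assume
$\eps\le\eps_1$.
\item If $k>\eps^{-5}$, we use the theorem of Larsen and Nelson~\cite{LN17}: for
$n^{-0.4999}<\eps'<1$, there is an $n$-point Euclidean set such that every map
preserving its squared distances within $1\pm\eps'$ has target dimension
$\Omega((\eps')^{-2}\log n)$. Take $n=k+1$ and $\eps'=3\eps$.
\item If $k<2\ell_0$, apply Proposition~\ref{prop:hard} with $\ell=1$ and
$s=\lfloor c/\eps\rfloor$. This gives $t=\Omega(1/\eps)=\Omega(\eps^{-1}\sqrt{k\log k})$.
\item If $2\ell_0\le k\le\eps^{-5}$, let $\ell$ be the largest integer in
$[\ell_0,k/2]$ with $c\sqrt{(\log\ell)/\ell}\ge\eps$. It exists because $\eps_1$ is
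small. Apply Proposition~\ref{prop:hard} with
$s=\lfloor c\eps^{-1}\sqrt{(\log\ell)/\ell}\rfloor\ge1$, to get $t>\ell s/2$. If
$\ell=\lfloor k/2\rfloor$, this is $\Omega(\eps^{-1}\sqrt{k\log k})$. Otherwise,
maximality gives $\ell+1>c^2\eps^{-2}\log(\ell+1)$, and so
$t>\ell/2=\Omega(\eps^{-2}\log(1/\eps))=\Omega(\eps^{-2}\log k)$.\qedhere
\end{itemize}
\end{proof}

\section{AI Disclosure}
This paper, including its results and proofs, was produced by an AI system (Claude).

\end{document}
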